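\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[bookmarks=false]{hyperref}
\usepackage{parskip}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Exp}[1]{\mathrm{E}_{#1}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\heat}{\mathsf{K}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{informaltheorem}{Informal Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title[A Short Proof of the Diffusion Approximation]{A Short Proof of the Diffusion Approximation to Schr\"{o}dinger Bridges on Manifolds}
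\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mulcahy and Pal proved that the Schr\"odinger bridge from a measure on a manifold to itself, at temperature $\eps$, is within $o(\eps^2)$ in symmetric relative entropy of the two point law of a stationary diffusion. We give a short proof of their inequality, with half the constant and under weaker hypotheses. It rests on the Cauchy--Schwarz inequality for a forward and a backward exponential martingale, and it uses neither Schr\"odinger potentials nor the entropic Benamou--Brenier formula. The same estimate improves the rate to $O(\eps^3)$. We also prove, without heat kernel asymptotics, their theorem identifying the small temperature limit of the gradient of the Schr\"odinger potential.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
Consider a smooth connected Riemannian manifold $(M,g)$ without boundary, with Brownian motion $B^M$ and volume measure $\vol$. A potential $U$ on $M$ determines the diffusion
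\begin{align}\label{eq:sde}
    dX_t = -\frac12 \nabla U(X_t)\,dt + dB_t^M,
\end{align}
which is reversible for $e^{-U}\vol$. Two potentials are in play. The \textbf{reference} diffusion has potential $U_\m$ and a possibly infinite reversible measure $\m = e^{-U_\m}\vol$. The \textbf{target} diffusion has potential $U_\mu$, and $\mu = e^{-U_\mu}\vol$ is a probability measure. Start each from its reversible measure, and call the resulting laws of $(X_0,X_\eps)$ respectively $R_{0\eps}$ and $\ell_\eps$.

The static Schr\"odinger bridge from $\mu$ to itself at temperature $\eps$ is
\begin{align}\label{eq:static}
    \pi^\eps := \argmin_{\pi \in \Pi(\mu,\mu)} H(\pi|R_{0\eps}).
\end{align}
Here $\Pi(\mu,\mu)$ consists of the laws on $M\times M$ with both marginals $\mu$, and $H(\nu|\nu') = \int \log(d\nu/d\nu')\,d\nu$ is relative entropy. We write $I(\nu|\m) = \int |\nabla \log (d\nu/d\m)|^2 d\nu$ for the \textbf{Fisher information}, and $(\mu_t^\eps, t\in[0,1])$ for the time marginals of the dynamic bridge. The \textbf{reciprocal characteristic} of a potential $U$ is
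\begin{align}\label{eq:recip}
    \cU := \frac18 |\nabla U|^2 - \frac14 \Delta U, \quad \text{and we set} \quad \psi := \cU_\mu - \cU_\m .
\end{align}

The main theorem of Mulcahy and Pal \cite[Theorem 1]{MP25} compares $\pi^\eps$ with $\ell_\eps$. Our purpose is to give it a simpler proof, which also yields a little more.
\begin{informaltheorem}[Informal Statement of Theorem \ref{thm:main} below]
    Let $C_\eps = \int_0^1 \Exp{\mu_t^\eps}|\nabla\psi|^2 dt$. Under hypotheses weaker than those of \cite{MP25},
    \begin{align}\label{eq:informal}
        H(\pi^\eps|\ell_\eps)+H(\ell_\eps|\pi^\eps) \leq \frac14 \eps^2 C_\eps^{1/2}\left(I(\mu|\m) - \int_0^1 I(\mu_t^\eps|\m)\,dt\right)^{1/2}.
    \end{align}
    The left hand side is also at most $\frac12\eps^3 C_\eps$.
\end{informaltheorem}

Inequality \eqref{eq:informal}, with constant $\frac12$, was proved for Brownian reference on $\mathbb{R}^d$ by Agarwal, Harchaoui, Mulcahy and Pal \cite{AHMP25}, and \cite{MP25} carries that proof over to manifolds. It expresses $d\ell_\eps/d\pi^\eps$ through Schr\"odinger potentials and an expectation over reference bridges. The resulting remainder is estimated with the continuity equation for $(\mu_t^\eps)$, whose velocity field is controlled by the entropic Benamou--Brenier formula \cite{GLR17,GT20}. This last input is substantial when the marginals have noncompact support. Its extension is outlined in \cite[Proposition 5]{MP25}, and the recent paper \cite{GNRT26} is devoted to proving a version of it for a class of strongly log-concave Euclidean marginals.

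Our starting point is that the symmetric relative entropy of the two \emph{path} measures is at most the mean, under the bridge, of the error in the trapezoidal rule for $\int_0^\eps\psi(X_t)\,dt$. This error is a Stratonovich integral. One application of Cauchy--Schwarz, to an exponential martingale run forward and another run backward, bounds it together with the Fisher information (Proposition \ref{prop:key}). No potentials, velocity fields, cutoff functions or curvature bounds appear. Beyond textbook stochastic calculus, the proof quotes only Csisz\'ar's theorem on entropy projections.

The ingredients have a history. Girsanov's formula and the cancellation of endpoint terms are used as in \cite{AHMP25,MP25}, and path space versions of these comparisons, in other regimes, appear in \cite{MP26,Mul26}. Averaging a forward and a backward martingale is the device of Lyons and Zheng \cite{LZ88}; see also \cite{Tak89}. The variational description of Fisher information goes back to Donsker and Varadhan \cite{DV75}. Proposition \ref{prop:key} can be read as a dual form of the lower bound on path entropy underlying the entropic Benamou--Brenier formula, in the spirit of \cite{Fol85,CL94}. What we add is that this dual form has a direct proof of a few lines and is all that \eqref{eq:informal} requires.

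The longest proof in \cite{MP25} concerns the function $a^\eps$ in the factorization
\begin{align}\label{eq:potential}
    \frac{d\pi^\eps}{dR_{0\eps}}(x,z) = a^\eps(x)a^\eps(z).
\end{align}
This proof can be shortened as well.
\begin{informaltheorem}[Informal Statement of Theorem \ref{thm:score}]
    For Brownian reference, both $\nabla \log a^\eps(x)$ and $\frac1\eps\int \log_x(z)\,\pi^\eps(dz|x)$ converge in $L^2(\mu)$ to $\frac12\nabla\log (d\mu/d\vol)$ as $\eps\downarrow0$.
\end{informaltheorem}
This is \cite[Theorem 3]{MP25}; for Euclidean results see \cite{AHMP25,MP26}. Like Mulcahy and Pal, we bound the gradients by the corrector estimate of \cite{CCGT23}, after which the difficulty is to identify the limit. They do so through small time expansions and gradient bounds for the heat kernel. We use instead that the heat kernel is positive definite, a property exploited for self-transport in \cite{FSV19}.

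\subsection{Outline of Paper.}
Section \ref{sec:preliminaries} fixes the setting and proves the forward-backward estimate. Section \ref{sec:diff-approx} proves Theorem \ref{thm:main}. Section \ref{sec:potential}, which is not needed for the main theorem, proves Theorem \ref{thm:score}. We do not revisit Theorems 2 and 4 of \cite{MP25}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Geometric Setting}
Gradients, divergences, Laplacians and norms of tangent vectors are those of $g$. The following is in force throughout.
\begin{assumption}\label{assumption:main}
    The potentials $U_\m, U_\mu$ belong to $C^3(M)$, and
    \begin{itemize}
        \item[(A1)] neither diffusion explodes;
        \item[(A2)] $H(\mu|\m)$ and $I(\mu|\m)$ are finite;
        \item[(A3)] $\cU_\m$ and $\cU_\mu$ are bounded below.
    \end{itemize}
\end{assumption}
This is implied by \cite[Assumptions 1 and 2]{MP25}. There (A2) is assumed, and so is (A3) unless $M$ is compact, in which case it is automatic. Also $M$ is complete and $\mathrm{Ric}+\mathrm{Hess}\,U$ is bounded below for both potentials, which gives (A1) \cite{Bak86}. Note that Assumption \ref{assumption:main} remains true when $\m$ is replaced by $\mu$.

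Put
\begin{align*}
    h := (d\mu/d\m)^{1/2}, \qquad s := \nabla\log h = \tfrac12\nabla(U_\m-U_\mu).
\end{align*}
Then (A2) says that $\log h\in L^1(\mu)$ and $I(\mu|\m) = 4\|s\|^2_{L^2(\mu)}<\infty$. For a $C^1$ vector field $b$, define
\begin{align*}
    \Div_\m b := \Div\, b - \langle\nabla U_\m,b\rangle, \qquad \Lambda(b) := \tfrac12\left(\Div_\m b+|b|^2\right).
\end{align*}
Expanding the square shows that
\begin{align}\label{eq:lambda}
    \Lambda(s) = \psi, \qquad \Lambda\left(\tfrac12\nabla U_\m\right) = -\cU_\m .
\end{align}

Fisher information is understood in the weak sense: $I(\rho\m|\m) = \int|v|^2\rho\,d\m$ if $\nabla\rho = \rho v$ as distributions, and it is $+\infty$ if there is no such $v$. For a measurable family of probability measures $\nu_t = \rho_t\m$, we have the standard dual bound
\begin{align}\label{eq:fisher-dual}
    \frac18\int_0^\eps I(\nu_t|\m)\,dt \leq \sup_\xi\left(-\int_0^\eps\!\!\int_M\Lambda(\xi_t)\,d\nu_t\,dt\right),
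\end{align}
where $\xi$ runs over smooth time dependent vector fields with compact support in $(0,\eps)\times M$. Indeed, let $\bar\nu = \nu_t(dx)\,dt$ and suppose that the supremum $\sigma$ is finite. Rescaling $\xi$ gives $|\int\Div_\m\xi\,d\bar\nu|\leq\sqrt{8\sigma}\,\|\xi\|_{L^2(\bar\nu)}$. By the Riesz representation theorem, there is $v$ with $\|v\|^2_{L^2(\bar\nu)}\leq8\sigma$ and $\int\Div_\m\xi\,d\bar\nu = -\int\langle v,\xi\rangle\,d\bar\nu$ for all $\xi$. That is, $\nabla\rho_t = \rho_tv_t$ for a.e.\ $t$.

\subsection{Diffusions and Line Integrals}
Let $X$ be the coordinate process on $C([0,\eps],M)$, and let $R_x$ and $Q_x$ be the laws of the reference and target diffusions started at $x$. Set
\begin{align*}
    R := \int R_x\,\m(dx), \qquad R_\mu := \int R_x\,\mu(dx) = h^2(X_0)R, \qquad Q := \int Q_x\,\mu(dx).
\end{align*}
Both $R$ and $Q$ are stationary and invariant under time reversal. For a $C^2$ time dependent vector field $b$, write
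\begin{align*}
    J(b) := \int_0^\eps\langle b_t(X_t),\circ\, dX_t\rangle, \qquad W(b) := \int_0^\eps\Lambda(b_t)(X_t)\,dt .
\end{align*}
We use two standard properties of the Stratonovich line integral $J$ (see \cite{IM79} and \cite[Section 2.4]{Hsu02}).
\begin{itemize}
    \item[(S1)] It obeys the ordinary chain rule. Being a limit of symmetric Riemann sums, it changes sign when $(b_t,X_t)$ is replaced by $(b_{\eps-t},X_{\eps-t})$.
    \item[(S2)] Under $R_x$, the process $\int_0^\cdot\langle b_t,\circ\, dX_t\rangle-\frac12\int_0^\cdot\Div_\m b_t(X_t)\,dt$ is a continuous local martingale with quadratic variation $\int_0^\cdot|b_t|^2(X_t)\,dt$.
\end{itemize}
By (S2), $e^{J(b)-W(b)}$ is the terminal value of a positive local martingale started at $1$, so its mean under $R_x$ is at most $1$. Integrating against $\mu$ gives the first inequality below, and reversing time gives the second:
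\begin{align}\label{eq:forward-backward}
    \Exp{R}\left[h^2(X_0)\,e^{J(b)-W(b)}\right]\leq1, \qquad \Exp{R}\left[h^2(X_\eps)\,e^{-J(b)-W(b)}\right]\leq1 .
\end{align}

The target diffusion is the reference diffusion with the additional drift $s$. Girsanov's theorem applies up to the exit time of any relatively compact open set, and hence on $[0,\eps]$ by (A1). In view of \eqref{eq:lambda}, it gives
\begin{align}\label{eq:girsanov}
    \log\frac{dQ}{dR_\mu} = J(s)-W(s) = \log\frac{h(X_\eps)}{h(X_0)}-\int_0^\eps\psi(X_t)\,dt .
\end{align}
Under $Q$, this is $\frac12\int_0^\eps|s|^2(X_t)\,dt$ plus a local martingale with quadratic variation $\int_0^\eps|s|^2(X_t)\,dt$. The latter is integrable by stationarity, so
\begin{align}\label{eq:cost-Q}
    H(Q|R_\mu) = \frac\eps2\|s\|^2_{L^2(\mu)} = \frac\eps8I(\mu|\m).
\end{align}

\subsection{The Schr\"odinger Bridge}
Let $\cC$ be the set of probability measures on $C([0,\eps],M)$ under which $X_0$ and $X_\eps$ both have law $\mu$. It is convex and closed in total variation, and it contains $Q$, for which $H(Q|R_\mu)<\infty$. By Csisz\'ar's theorem \cite[Theorems 2.1 and 2.2]{Csi75}, on any such set $H(\cdot|R_\mu)$ has a unique minimizer $P$, and
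\begin{align}\label{eq:csiszar}
    H(Q|P)+H(P|R_\mu)\leq H(Q|R_\mu).
\end{align}
On $\cC$ we have $H(\cdot|R) = H(\cdot|R_\mu)+H(\mu|\m)$, so $P$ is the \textbf{dynamic Schr\"odinger bridge}. By the chain rule for relative entropy, it is the mixture of the bridges of $R$ with endpoint law $\pi^\eps$ \cite[Proposition 2.3]{Leo14}. For $t\in[0,1]$, $\mu_t^\eps$ is the law of $X_{\eps t}$ under $P$. The dependence of $P$, $Q$ and $R$ on $\eps$ is left implicit.

\subsection{A Forward-Backward Estimate}
For $f\in C^1(M)$, define
\begin{align*}
    T_f := \int_0^\eps f(X_t)\,dt-\frac\eps2\big(f(X_0)+f(X_\eps)\big), \qquad A_f := \int_0^\eps\left(\frac\eps2-t\right)^2|\nabla f|^2(X_t)\,dt .
\end{align*}
\begin{proposition}\label{prop:key}
    Let $S\in\cC$ satisfy $H(S|R_\mu)<\infty$. For any $f\in C^1(M)$ and any $C^1$ time dependent vector field $\xi$, the random variable
    \begin{align*}
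        Z := T_f-\tfrac12A_f-W(\xi)
    \end{align*}
    satisfies $Z^+\in L^1(S)$ and $\Exp{S}[Z]\leq H(S|R_\mu)$.
\end{proposition}

\begin{proof}
    Suppose first that $f$ and $\xi$ are smooth, and let $\eta_t = (\frac\eps2-t)\nabla f$. Integration by parts in time gives $J(\eta) = T_f$. Take $b = \xi+\eta$ in the first inequality of \eqref{eq:forward-backward} and $b = \xi-\eta$ in the second. By the parallelogram law, the average of the two exponents is $J(\eta)-W(\xi)-\frac12A_f = Z$. Cauchy--Schwarz therefore gives
    \begin{align}\label{eq:exp-bound}
        \Exp{R}\left[h(X_0)h(X_\eps)\,e^{Z}\right]\leq1 .
    \end{align}
    For general $f$ and $\xi$, choose smooth approximations converging locally uniformly with their first derivatives. Each path has compact range, so $Z$ converges on every path, and \eqref{eq:exp-bound} persists by Fatou's lemma.

    Now let $Y = Z+\log\frac{h(X_\eps)}{h(X_0)}-\log\frac{dS}{dR_\mu}$. By \eqref{eq:exp-bound}, $\Exp{S}[e^Y]\leq1$, so $Y^+\in L^1(S)$ and $\Exp{S}[Y]\leq0$. The first logarithm is $S$-integrable with mean zero because $S\in\cC$, and the second is $S$-integrable with mean $H(S|R_\mu)$.
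\end{proof}

\section{The Diffusion Approximation}\label{sec:diff-approx}
Recall that $\pi^\eps$ and $\ell_\eps$ are the endpoint laws of $P$ and $Q$.

\begin{theorem}\label{thm:main}
    Under Assumption \ref{assumption:main}, let $\eps>0$ be such that
    \begin{align*}
        C_\eps := \int_0^1\Exp{\mu_t^\eps}|\nabla(\cU_\mu-\cU_\m)|^2\,dt<+\infty .
    \end{align*}
    Then $\delta_\eps := I(\mu|\m)-\int_0^1I(\mu_t^\eps|\m)\,dt$ is nonnegative, and
    \begin{align}\label{eq:main}
        H(\pi^\eps|\ell_\eps)+H(\ell_\eps|\pi^\eps)\leq H(P|Q)+H(Q|P)\leq\min\left\{\frac14\eps^2C_\eps^{1/2}\delta_\eps^{1/2},\ \frac12\eps^3C_\eps\right\}.
    \end{align}
    In particular, if $\limsup_{\eps\downarrow0}C_\eps<+\infty$, then the left hand side is $O(\eps^3)$, and hence $o(\eps^2)$.
\end{theorem}

\begin{remark}
    This contains both assertions of \cite[Theorem 1]{MP25}. The $o(\eps^2)$ assertion there has the further hypothesis $\delta_\eps\to0$, which is verified in several cases in \cite[Proposition 6]{MP25}. The second bound in \eqref{eq:main} makes this hypothesis unnecessary.
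\end{remark}

\begin{proof}
    The first inequality is data processing. For the second, note at the outset that
    \begin{align}\label{eq:A-bound}
        \Exp{P}[A_\psi]\leq\tfrac14\eps^3C_\eps .
    \end{align}

    \textbf{Step 1: Integrability.} Apply Proposition \ref{prop:key} with $S = Q$, $f = 0$ and $\xi = \frac12\nabla U_\m$, for which $Z = \int_0^\eps\cU_\m(X_t)\,dt$ by \eqref{eq:lambda}. Since $\cU_\m$ is bounded below and $Q$ is stationary, we get $\cU_\m\in L^1(\mu)$. Replacing $\m$ by $\mu$ gives $\cU_\mu\in L^1(\mu)$. Hence $\psi\in L^1(\mu)$. The choice $S = P$, $f = \pm\psi$, $\xi = 0$, together with \eqref{eq:A-bound}, shows that $T_\psi\in L^1(P)$. Set $\tau := \Exp{P}[T_\psi]$.

    \textbf{Step 2: Reduction to $\tau$.} By \eqref{eq:girsanov}, $\log(dQ/dR_\mu)+T_\psi$ is a $\mu$-integrable function of $X_0$ plus a $\mu$-integrable function of $X_\eps$. It thus has the same mean under $P$ as under $Q$. This mean is $H(Q|R_\mu)$, because $\Exp{Q}[T_\psi] = 0$ by stationarity. Consequently
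    \begin{align}\label{eq:identity}
        H(P|Q) = H(P|R_\mu)-\Exp{P}\left[\log\frac{dQ}{dR_\mu}\right] = H(P|R_\mu)-H(Q|R_\mu)+\tau .
    \end{align}
    Adding \eqref{eq:csiszar} gives
    \begin{align}\label{eq:reduction}
        H(P|Q)+H(Q|P)\leq\tau .
    \end{align}

    \textbf{Step 3: The first bound.} Apply Proposition \ref{prop:key} with $S = P$ and $f = \lambda\psi$, where $\lambda\in\mathbb{R}$, and take the supremum over compactly supported $\xi$. By \eqref{eq:fisher-dual}, \eqref{eq:A-bound} and \eqref{eq:cost-Q},
    \begin{align*}
        \lambda\tau-\frac{\lambda^2}8\eps^3C_\eps+\frac\eps8\int_0^1I(\mu_t^\eps|\m)\,dt\leq H(P|R_\mu)\leq H(Q|R_\mu) = \frac\eps8I(\mu|\m).
    \end{align*}
    That is, $\eps^3C_\eps\lambda^2-8\tau\lambda+\eps\delta_\eps\geq0$ for every $\lambda$. Hence $\delta_\eps\geq0$ and $16\tau^2\leq\eps^4C_\eps\delta_\eps$.

    \textbf{Step 4: The second bound.} Apply Proposition \ref{prop:key} with $\m$ replaced by $\mu$, so that $R_\mu$ becomes $Q$. For $S = P$, the same $f = \lambda\psi$ as above and $\xi = 0$, it gives
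    \begin{align}\label{eq:self-bound}
        \lambda\tau-\frac{\lambda^2}8\eps^3C_\eps\leq H(P|Q).
    \end{align}
    The right hand side is at most $\tau$ by \eqref{eq:reduction}. Taking $\lambda = 2$ yields $\tau\leq\frac12\eps^3C_\eps$.
\end{proof}

\subsection{Some consequences}
The proof also quantifies the expansion of the entropic cost in \cite[Corollary 2]{MP25}.
\begin{corollary}
    In the setting of Theorem \ref{thm:main},
    \begin{align*}
        0\leq H(\mu|\m)+\frac\eps8I(\mu|\m)-H(\pi^\eps|R_{0\eps})\leq\frac18\eps^3C_\eps .
    \end{align*}
\end{corollary}
\begin{proof}
    The middle expression is $H(Q|R_\mu)-H(P|R_\mu)\geq0$. It equals $\tau-H(P|Q)$ by \eqref{eq:identity}. Now take $\lambda = 1$ in \eqref{eq:self-bound}.
\end{proof}

\begin{remark}
    The order $\eps^3$ is optimal for the path measures. Let $\m$ be Lebesgue measure on $\mathbb{R}$ and $\mu = N(0,1)$, so that $\psi(x) = x^2/8-1/4$. With $r = \sqrt{1+\eps^2/4}$, the coupling $\pi^\eps$ is Gaussian with correlation $r-\eps/2$, and $\mu_t^\eps$ has variance $1+2t(1-t)(r-1)$. Since $\log(dP/dR_\mu)$ has the same mean under $P$ and $Q$, equality holds in \eqref{eq:csiszar} and \eqref{eq:reduction}. Thus $H(P|Q)+H(Q|P) = \eps(r-1)/24\sim\eps^3/192$. For the endpoint laws in this example the order is $\eps^4$ \cite{AHMP25}.
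\end{remark}

\section{Schr\"odinger Potential Analysis}\label{sec:potential}
In this section the reference is Brownian motion, and we adopt the geometric setting of \cite{MP25}. Write $\dist$ for the Riemannian distance, $\heat_t = e^{t\Delta/2}$ for the heat semigroup, and $\cL = \frac12\Delta+\langle s,\nabla\cdot\rangle$ for the generator of the target diffusion.

\begin{assumption}\label{assumption:manifold}
    We have $\m = \vol$, the measure $\mu$ has a finite second moment, and $M$ is complete with $\mathrm{Ric}\geq\kappa g$ for some $\kappa\in\mathbb{R}$. Moreover, either
    \begin{itemize}
        \item[(H1)] $M$ is compact, or
        \item[(H2)] $M = \mathbb{R}^d$, and the matrices $g$, $g^{-1}$ and the first derivatives of $g$ are bounded.
    \end{itemize}
\end{assumption}

\begin{theorem}\label{thm:score}
    Under Assumptions \ref{assumption:main} and \ref{assumption:manifold}, the following limits hold in $L^2(TM,\mu)$:
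    \begin{align}\label{eq:score}
        \lim_{\eps\downarrow0}\nabla\log a^\eps(x) = \lim_{\eps\downarrow0}\frac1\eps\int_M\log_x(z)\,\pi^\eps(dz|x) = s(x) = \frac12\nabla\log\frac{d\mu}{d\vol}(x).
    \end{align}
    Under (H2), for each coordinate $k$ we also have, in $L^2(\mu)$,
    \begin{align}\label{eq:chart}
        \lim_{\eps\downarrow0}\frac1\eps\int_M(z^k-x^k)\,\pi^\eps(dz|x) = s^k(x)-\frac12g^{ij}(x)\Gamma_{ij}^k(x).
    \end{align}
    For a Hessian metric $g_{ij} = \partial_i\partial_j\varphi$, this limit equals $\frac12g^{kl}\partial_l\big(\log\frac{d\mu}{d\vol}-\frac12\log\det g\big)$.
\end{theorem}

\begin{remark}
    This is \cite[Theorem 3]{MP25} without its hypotheses on the injectivity radius and on the fourth moment of $\nabla U_\mu$. The statement there has a minus sign before the second limit in \eqref{eq:score}. This is a misprint, as Step 4 of its proof and the Euclidean case of \eqref{eq:chart} both show. The Riemannian logarithm $\log_x(z)$ is defined off the cut locus, and hence $\pi^\eps$-a.e.
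\end{remark}

We quote two results.
\begin{itemize}
    \item[(C)] \emph{Corrector estimate} \cite[Propositions 2.2 and 2.4]{CCGT23}. Let $M$ be complete with $\mathrm{Ric}\geq\kappa g$, and let $\mu$ have finite entropy, a finite second moment and a positive continuous density. Then the factorization \eqref{eq:potential} exists, and $\log\heat_\eps a^\eps$ has a weak gradient satisfying, in our time scale,
    \begin{align*}
        \|\nabla\log\heat_\eps a^\eps\|^2_{L^2(\mu)}\leq2\left(\int_0^\eps e^{\kappa t}dt\right)^{-1}H(P|R_\mu).
    \end{align*}
    \item[(F)] \emph{Girsanov's theorem under finite entropy} \cite{Fol85,Leo12}, applied to the anti-development of $X$. If $H(P|R_\mu)<\infty$, then under $P$ the process $X$ is a Brownian motion with an adapted drift $\beta_t\in T_{X_t}M$, and $\Exp{P}\int_0^\eps|\beta_t|^2dt\leq2H(P|R_\mu)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:score}]
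    Write $\|\cdot\|$ for the norm of $L^2(\mu)$. By \eqref{eq:cost-Q} and \eqref{eq:csiszar},
    \begin{align}\label{eq:cost-P}
        2H(P|R_\mu)\leq\eps\|s\|^2 .
    \end{align}

    \textbf{Step 1: The potential.} Write $a = a^\eps$. The marginal constraint reads $a\,\heat_\eps a = h^2$, so we may set $w := \log(h/a) = \log(\heat_\eps a/h)$. Since $\int(\heat_{\eps/2}a)^2d\vol = \int a\,\heat_\eps a\,d\vol = 1$ and $\int(\heat_{\eps/2}h)^2d\vol\leq\int h^2d\vol = 1$, Cauchy--Schwarz gives
    \begin{align*}
        \int e^w\,d\mu = \int h\,\heat_\eps a\,d\vol = \int(\heat_{\eps/2}h)(\heat_{\eps/2}a)\,d\vol\leq1 .
    \end{align*}
    In particular $w^+\in L^1(\mu)$, and \eqref{eq:potential} then gives $H(P|R_\mu) = -2\int w\,d\mu$. Hence
    \begin{align*}
        \int(e^w-1-w)\,d\mu\leq\frac\eps4\|s\|^2 ,
    \end{align*}
    which forces $w\to0$ in $L^1(\mu)$. By (C) and \eqref{eq:cost-P}, $\|s+\nabla w\|^2\leq\|s\|^2+o(1)$. Thus $\nabla w$ is bounded in $L^2(\mu)$ and tends to $0$ in distributions, so it tends to $0$ weakly. Expanding the square,
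    \begin{align*}
        \|\nabla w\|^2\leq-2\int\langle s,\nabla w\rangle\,d\mu+o(1)\to0 .
    \end{align*}
    Therefore $\nabla\log a = s-\nabla w\to s$.

    \textbf{Step 2: The drift.} For a process $Y$, let $\|Y\|_\eps^2 := \frac1\eps\Exp{P}\int_0^\eps|Y_t|^2dt$. If $u$ is bounded and continuous on $M\times M$, then
    \begin{align}\label{eq:freeze}
        \|u(X_0,X_t)-u(X_0,X_0)\|_\eps\to0 .
    \end{align}
    Indeed, this holds under $R_\mu$ by path continuity, and $P-R_\mu\to0$ in total variation by \eqref{eq:cost-P} and Pinsker's inequality.

    Let $\xi$ be a smooth compactly supported vector field on $M$. Since $P = a(X_0)a(X_\eps)R$ is invariant under time reversal, (S1) gives $\Exp{P}[J(\xi)] = 0$. By (F), this says that $\Exp{P}\int_0^\eps(\frac12\Div\,\xi+\langle\xi,\beta_t\rangle)(X_t)\,dt = 0$. Using \eqref{eq:cost-P}, \eqref{eq:freeze} and an integration by parts,
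    \begin{align*}
        \|\beta_t-\xi(X_t)\|_\eps^2&\leq\|s\|^2+\frac1\eps\Exp{P}\int_0^\eps(\Div\,\xi+|\xi|^2)(X_t)\,dt\\
        &\longrightarrow\|s\|^2+\int(\Div\,\xi+|\xi|^2)\,d\mu = \|s-\xi\|^2 .
    \end{align*}

    \textbf{Step 3: Smooth observables.} Let $F(x,z)$ be smooth, real or vector valued, and zero on the diagonal, with $\nabla_zF$ and $\Delta_zF$ bounded. It\^o's formula gives $F(X_0,X_\eps) = N_F+\eps B_F$, where $N_F$ is the terminal value of a martingale started at $0$ with quadratic variation at most $C\eps$, and
    \begin{align*}
        B_F := \frac1\eps\int_0^\eps\left(\tfrac12\Delta_zF+\langle\nabla_zF,\beta_t\rangle\right)(X_0,X_t)\,dt .
    \end{align*}
    We claim that
    \begin{align}\label{eq:B-limit}
        \|B_F-\cL_zF(X_0,X_0)\|_{L^2(P)}\to0 .
    \end{align}
    With $\xi(X_t)$ in place of $\beta_t$ and $\xi$ in place of $s$, this follows from \eqref{eq:freeze}. By Step 2, the two replacements cost at most $C\|s-\xi\|+o(1)$, and $\|s-\xi\|$ can be made arbitrarily small. This proves \eqref{eq:B-limit}. Conditioning on $X_0$ removes $N_F$, so
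    \begin{align}\label{eq:observable}
        \frac1\eps\int F(x,z)\,\pi^\eps(dz|x)\to\cL_zF(x,x)\quad\text{in }L^2(\mu).
    \end{align}
    Under (H2), the choice $F = z^k-x^k$ gives \eqref{eq:chart}. For a Hessian metric, $\Gamma_{ij}^k = \frac12g^{kl}\partial_lg_{ij}$, and so $g^{ij}\Gamma_{ij}^k = \frac12g^{kl}\partial_l\log\det g$.

    \textbf{Step 4: The logarithm.} Let $\iota:M\to\mathbb{R}^n$ be a smooth embedding under (H1) and the identity chart under (H2). In both cases $\iota$ is bi-Lipschitz with bounded Riemannian Hessian. Put
    \begin{align*}
        F(x,z) := \iota(z)-\iota(x), \qquad G(x,z) := F(x,z)-D\iota_x(\log_xz).
    \end{align*}
    Taylor's formula along a minimizing geodesic gives $|G|\leq C\min(\dist,\dist^2)$. Since $\dist\leq C|F|$, considering the cases $|N_F|\geq\eps|B_F|$ and $|N_F|<\eps|B_F|$ yields
    \begin{align}\label{eq:G-bound}
        \frac1\eps|G(X_0,X_\eps)|\leq C\left(\frac1\eps|N_F|^2+|B_F|\right).
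    \end{align}
    The squares of the right hand side are uniformly integrable along any sequence $\eps\downarrow0$. For the first term this follows from the Burkholder--Davis--Gundy inequality. For the second it follows from \eqref{eq:B-limit}, since $\cL\iota\in L^2(\mu)$.

    Given a compact $E\subset M$, choose $\chi\in C_c^\infty(M\times M;[0,1])$, supported off the cut locus and equal to $1$ near $\{(x,x):x\in E\}$. Decompose
    \begin{align*}
        D\iota_x(\log_xz) = (F-\chi G)-(1-\chi)G .
    \end{align*}
    Normal coordinates show that $G = 0$, $\nabla_zG = 0$ and $\Delta_zG = \Delta\iota$ on the diagonal. So \eqref{eq:observable} applies to $F-\chi G$ with limit $D\iota(s)+\frac12(1-\chi(x,x))\Delta\iota$, which is within $C\mu(E^c)^{1/2}$ of $D\iota(s)$ in $L^2(\mu)$. The other term vanishes outside the event $\cE = \{\chi(X_0,X_\eps)\neq1\}$, and $\limsup_{\eps\downarrow0}P(\cE)\leq\mu(E^c)$ by the argument for \eqref{eq:freeze}. By uniform integrability in \eqref{eq:G-bound}, the $L^2(P)$ norm of $\frac1\eps(1-\chi)G$ tends to $0$ when we let first $\eps\downarrow0$ and then $E\uparrow M$. As $|v|\leq C|D\iota(v)|$ for all tangent vectors $v$, the second limit in \eqref{eq:score} follows.
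\end{proof}

\end{document}
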